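\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{MainTheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{Definition}[theorem]{Definition}
\newtheorem{Example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\fd}{fd}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Lt}{\otimes^{\mathbf L}}
\newcommand{\bM}{\overline{M}}
\newcommand{\bN}{\overline{N}}

\begin{document}

\title{Rigidity of Tor over Gaussian rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Donadze and Thomas proved the Bazzoni-Glaz conjecture on the weak global dimension of Gaussian rings, and Zhang bounded their finitistic weak dimension by two. We strengthen both results by finding all the sets of positive degrees in which Tor of two arbitrary modules over a Gaussian ring can vanish. There are exactly twenty such sets.
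\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a commutative ring, and write $c(f)$ for the ideal generated by the coefficients of $f\in R[x]$.

\begin{Definition}[Tsang, 1965 \cite{T}]
The ring $R$ is Gaussian if $c(fg)=c(f)c(g)$ for all $f,g\in R[x]$.
\end{Definition}

Pr\"ufer domains and arithmetical rings are Gaussian. Glaz \cite{G} showed that a reduced Gaussian ring has weak global dimension at most one. Bazzoni and Glaz \cite{BG} conjectured that no larger finite value occurs for any Gaussian ring, and this is now a theorem.

\begin{theorem}[Donadze-Thomas, 2012 \cite{DT}]\label{DTthm}
Every non-reduced Gaussian ring has infinite weak global dimension.
\end{theorem}

One may next ask about the flat dimension of a single module. Couchot proved the following statement for arithmetical rings \cite{C1} and for fqf-rings \cite{C2}. The general case is recent.

\begin{theorem}[Zhang, 2026 \cite{Z}]\label{Zthm}
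If $R$ is Gaussian and $\fd_RM<\infty$, then $\fd_RM\leq 2$.
\end{theorem}

These theorems concern the vanishing of $\Tor_n^R(M,N)$ for all $M$ and $N$, or for one $M$ and all $N$. In this paper both modules are fixed. We put
\[
\Sigma_R(M,N)=\{n\geq 1\mid \Tor_n^R(M,N)=0\}
\]
and determine what this set can be. No finiteness condition is imposed on the ring or on the modules.

\begin{MainTheorem}
A set $\Sigma$ of positive integers equals $\Sigma_R(M,N)$ for some Gaussian ring $R$ and some $R$-modules $M,N$ if and only if the following conditions hold.
\begin{itemize}
\item[(i)] If $n\geq 3$ and $n+2\in\Sigma$, then $n\in\Sigma$.
\item[(ii)] If $n\geq 5$ and $n\in\Sigma$, then $n+2\in\Sigma$.
\item[(iii)] If $n\geq 2$ and $n,n+1\in\Sigma$, then $\Sigma$ contains every integer $\geq 3$.
\end{itemize}
\end{MainTheorem}

Thus the part of $\Sigma$ in degrees $\geq3$ is one of the six sets
\[
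\emptyset,\quad \{3\},\quad \{4\},\quad \{3,5,7,\dots\},\quad \{4,6,8,\dots\},\quad \{3,4,5,\dots\}.
\]
The only further restriction is that $2\notin\Sigma$ in the second and fourth cases. This leaves twenty sets, and shows that none of the bounds in the theorem can be lowered. Theorem \ref{Zthm} is an immediate consequence of (iii). We also show that flat dimension can be tested against a single module, and we recover Theorem \ref{DTthm} in an explicit form.

\begin{theorem}\label{self}
Let $R$ be a Gaussian ring.
\begin{itemize}
\item[(i)] If $M$ is an $R$-module and $\Tor_n^R(M,M)=\Tor_{n+1}^R(M,M)=0$ for some $n\geq2$, then $\fd_RM\leq2$.
\item[(ii)] If $R$ is not reduced, then there is $d\in R$ with $d^2=0$ and $\Tor_n^R(R/dR,R/dR)\neq0$ for every odd $n\geq 1$.
\end{itemize}
\end{theorem}

The closest results of this kind that we know concern finitely generated modules over Noetherian local rings. Nasseh and Sather-Wagstaff \cite{NS} proved that, over a non-trivial fiber product, two consecutive vanishing Tor modules in degrees $\geq5$ force one of the two modules to have projective dimension at most one. Theorem \ref{self}(i) is a form of the Tor-persistence studied in \cite{AINS}. Over general Artinian rings, Jorgensen and \c{S}ega \cite{JS} showed that eventual vanishing need not begin in a degree that depends only on the ring.

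Our proofs use neither Theorem \ref{DTthm} nor Theorem \ref{Zthm}. As in \cite{BG} and \cite{DT}, we localize and distinguish whether the nilradical $\NN$ is nilpotent. As in \cite{Z}, we use change of rings to the valuation domain $R/\NN$. When $\NN$ is not nilpotent we also borrow the notion of almost flatness from Gabber and Ramero \cite{GR}.

In Section 3 we show that one vanishing Tor in degree $\geq3$ forces $M$ or $N$ to be generically free or almost flat. In Section 4 we replace such a module by two modules over $R/\NN$. For these there is a recurrence of order two, which settles the degrees $\geq3$ in Section 5. Section 6 treats the case $n=2$ of (iii). The last section gives the examples and completes the proofs.

All rings are commutative with unit. For a module $Z$ we put $Z[c]=\{z\in Z\mid cz=0\}$. The residue field at a prime $\fp$ is $\kappa(\fp)$. The degree of a nilpotent element $t$ is the least $e$ with $t^e=0$. Complexes are indexed homologically and are bounded below.

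\section{Preliminary Results}

A chain ring is a ring whose ideals are linearly ordered. Over such a ring, finitely presented modules are direct sums of modules $R/rR$ (Warfield \cite{W}), and a module $Z$ is flat if and only if $Z[r]=(0:r)Z$ for all $r$. Over any ring, a pure exact sequence is a direct limit of split sequences, so every additive functor commuting with direct limits keeps it exact.

The following facts are due to Tsang \cite{T} and Bazzoni-Glaz \cite{BG}; see \cite[Section 2]{DT}.

\begin{theorem}\label{structure}
Let $R$ be a local Gaussian ring with nilradical $\NN$, and let $D=\{x\in R\mid x^2=0\}$.
\begin{itemize}
\item[(i)] $\NN$ is prime, $D$ is an ideal, $D^2=0$, and $R/D$ is a chain ring.
\item[(ii)] If $a\notin D$, then $(0:a)\subseteq D$.
\item[(iii)] For every finitely generated ideal $I$, the module $I/(I\cap(0:I))$ is cyclic.
\end{itemize}
\end{theorem}

Let $I=(a_1,\dots,a_r)$. By (iii) and Nakayama's lemma, some $a\in\{a_1,\dots,a_r\}$ satisfies
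\[
a_i=r_ia+d_i,\qquad r_i\in R,\quad d_i\in D,\quad d_iI=0\qquad(1\leq i\leq r).
\]
We call $a$ \emph{dominant} among the $a_i$. Note that then $I^c=a^cR$ for all $c\geq2$.

We need two lemmas on modules over a valuation domain $V$.

\begin{lemma}\label{dichotomy}
Let $Z\neq0$ be a $V$-module. At least one of the following holds.
\begin{itemize}
\item[(a)] $Z$ has a submodule $G\cong I/aI$, with $I$ an ideal and $a\neq0$, such that $\Tor_1^V(G,G)\neq0$.
\item[(b)] $\kappa(\fp)$ is a direct summand of $Z_\fp$ for some prime $\fp$.
\end{itemize}
In particular, $Z\Lt_VZ\neq0$, and {\rm(b)} holds if $\Tor_1^V(Z,Z)=0$.
\end{lemma}
\begin{proof}
Suppose that $a^2z=0\neq az$ for some $a\in V$ and $z\in Z$. Then $(0:z)=aI$ for an ideal $I$ containing $a$, and $G=Iz\cong I/aI$. As $I$ is flat, $\Tor_1^V(G,G)\cong I^2/aI^2$. This is non-zero, since otherwise $a^2\in I^2=a^3I^2\subseteq a^3V$.

If there is no such pair, take $0\neq z\in Z$. Its annihilator $\fp$ is a radical ideal, hence prime. An equation $sz=az'$ with $s\notin\fp$ and $a\in\fp$ would give $a^2z'=0\neq az'$. So $z\notin\fp Z_\fp$, and $V_\fp z\cong\kappa(\fp)$ splits off $Z_\fp$. The last assertion follows because $\Tor_1^V$ is left exact in each variable.
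\end{proof}

\begin{lemma}\label{germ}
Let $E$ and $Z$ be $V$-modules with $aE=a^2E$ for all $a\in V$. Suppose that $E\otimes_VZ=0$, and that $\Tor_1^V(\kappa(\fp),Z)=0$ whenever $E\otimes_V\kappa(\fp)\neq0$. Then $E\otimes_V\Tor_1^V(E,Z)=0$.
\end{lemma}
\begin{proof}
Put $\Psi(X)=E\otimes_V\Tor_1^V(X,Z)$, and $\Gamma_cX=\bigcup_mX[c^m]$ for $c\neq0$. We start with three observations.

(1) \emph{If $cX=c^2X$, then $cX$ is pure in $X$.} Indeed, $rcX=rX$ if $c\mid r$ and $rcX=cX$ if $r\mid c$. In both cases $cX\cap rX=rcX$.

(2) \emph{The map $\Gamma_cX/c\Gamma_cX\to X/cX$ is a pure monomorphism.} The module $X'=X/\Gamma_cX$ has no $c$-torsion. So the map is injective, and its cokernel $X'/cX'$ is flat over $V/cV$.

(3) \emph{If $X=cX=\Gamma_cX$, then $\Psi(X)=0$.} Since $cE$ is $c$-divisible,
\[
\Psi(V[1/c]/V)=E\otimes_V\Gamma_cZ=E\otimes_V(\Gamma_cZ/c\Gamma_cZ).
\]
By (2) this embeds in $E\otimes_VZ/cZ=0$. It remains to see that $X$ is a pure quotient of a direct sum of copies of $V[1/c]/V$. For this it suffices that each $x\in X[r]$ be the image of an element killed by $r$ under some map $V[1/c]/V\to X$. Replacing $r$ by a divisor, we may assume that $r$ divides a power of $c$. Choose $x_0=x$ and $x_m=cx_{m+1}$, and send $(rc^m)^{-1}$ to $x_m$.

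Now suppose that $0\neq\xi\in\Psi(E)$. By (1), $\Psi(aE)\subseteq\Psi(E)$ for all $a$. The set $\fp=\{a\mid\xi\notin\Psi(aE)\}$ is a proper radical ideal, hence prime. Put $E'=E/\fp E$. The image $\xi'\in\Psi(E')$ of $\xi$ is non-zero, but it vanishes in $\Psi(E'/cE')$ for each $c\notin\fp$.

The quotient of $E'$ by $\bigcup_{c\notin\fp}\Gamma_cE'$ is torsion-free over $V/\fp$, so it is a pure quotient. It is divisible over $V/\fp$ by the hypothesis on $E$. Hence it equals $E\otimes_V\kappa(\fp)$ and is killed by $\Psi$. So $\xi'$ comes from some $\eta\in\Psi(\Gamma_cE')$ with $c\notin\fp$. By (2), $\eta$ vanishes in $\Psi(\Gamma_cE'/c\Gamma_cE')$. Since $c\Gamma_cE'=c^2\Gamma_cE'$, (1) and (3) give $\eta\in\Psi(c\Gamma_cE')=0$, a contradiction.
\end{proof}

\section{Admissible modules over local Gaussian rings}

In Sections 3 to 6, $R$ is a local Gaussian ring, $\NN$ and $D$ are as in Theorem \ref{structure}, and $V$ is the valuation domain $R/\NN$. Part (i) of the next lemma also appears in \cite[Lemma 3.1]{Z}.

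\begin{lemma}\label{basic}
The following hold.
\begin{itemize}
\item[(i)] If $s\notin\NN$, then $\NN=s\NN+(0:s)$ and $(0:s)\NN=0$.
\item[(ii)] If $t\in\NN$ has degree $e$, then $tR$ is uniserial, and $t(0:t^i)\subseteq t^{e-i}R$ for $0<i<e$.
\item[(iii)] Suppose that $\NN$ is not nilpotent. Then $\NN^2$ has elements of arbitrarily large degree. Given $x_1,\dots,x_r\in\NN$, $y\in\NN^2$ and $c\geq2$, every $t\in\NN$ of sufficiently large degree is dominant among $t,x_1,\dots,x_r$ and satisfies $y\in t^cR$. In particular, $\NN^2$ is idempotent.
\end{itemize}
\end{lemma}
\begin{proof}
(i): For $x\in\NN$, the dominant element among $s,x$ must be $s$. So $x=rs+d$ with $r\in\NN$ and $d\in(0:s)\subseteq D$. As $D^2=0$, we also get $(0:s)x=0$.

(ii): We use induction on $e$, the case $t=0$ being trivial. Let $x,y\in R$. If $x$ is dominant among $t,x,y$, then $ty\in txR$, and similarly if $y$ is dominant. If $t$ is dominant, then $tx$ and $ty$ lie in $t^2R$, which is uniserial by induction. Next let $zt^i=0$. If $t^{e-i}\in tzR$, then $t^{e-1}=0$, which is false. Hence $tz\in t^{e-i}R$.

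(iii): If $x^c=0$ for all $x\in\NN$, then $\NN^c=0$ by dominance. So the degrees are unbounded on $\NN$, and therefore on $\NN^2$. We may assume that $y\in(x_1,\dots,x_r)^2$. Choose $e\geq2$ with $x_i^e=y^e=0$ for all $i$, and let $t^{ce}\neq0$. No $x_i$ can be dominant, so $t$ is dominant and $y\in t^2R$. As $t^c\notin yR$, (ii) gives $y\in t^cR$.
\end{proof}

\begin{Definition}
If $\NN$ is nilpotent, an $R$-module $M$ is \emph{admissible} if $M_\NN$ is free over $R_\NN$. If $\NN$ is not nilpotent, $M$ is \emph{admissible} if $\NN^2\Tor_1^R(M,X)=0$ for all $R$-modules $X$.
\end{Definition}

In the second case $\NN^2$ kills $\Tor_i^R(M,X)$ for all $i\geq1$, and admissibility is almost flatness in the sense of \cite{GR}.

\begin{lemma}\label{ulm}
Suppose that $\NN$ is not nilpotent, $M$ is not admissible, and $p\geq2$. For every $t\in\NN$ of sufficiently large degree $e$ there are $i$ and $y\in M$ with
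\[
p<i\leq e-p,\qquad t^iy=0,\qquad t^{i-1}y\notin t^iM.
\]
\end{lemma}
\begin{proof}
The modules killed by the idempotent ideal $\NN^2$ are closed under extensions and direct limits. So $\NN^2\Tor_1^R(M,R/I)\neq0$ for some ideal $I$. If $e$ is large, then $t^{2p+2}\Tor_1^R(M,R/I)\neq0$ by Lemma \ref{basic}(iii).

Suppose that $i$ and $y$ do not exist. Then $M[t]\cap t^pM\subseteq t^{e-p}M$. We claim that
\[
M[t^i]\cap t^pM\subseteq t^{e-p-i+1}M\qquad(1\leq i\leq e-p+1).
\]
For the inductive step, let $z\in M[t^{i+1}]\cap t^pM$. We may assume that $e-p-i>p$. Write $tz=t^{e-p-i+1}w$. Then $z-t^{e-p-i}w\in M[t]\cap t^pM\subseteq t^{e-p}M$, which proves the claim.

It follows that $t^{2p}M[t^i]\subseteq t^{e-i}M$ for $1\leq i\leq e$. So $t^{2p}$ kills
\[
\Tor_1^R(M,R/t^iR)=M[t^i]/(0:t^i)M.
\]
Since $tR$ is uniserial, $t^{i+1}R\subseteq tI\subseteq t^iR$ for some such $i$. Hence multiplication by $t^2$ on $R/I$ factors through $R/t^iR$. Thus $t^{2p+2}$ kills $\Tor_1^R(M,R/I)$, a contradiction.
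\end{proof}

\begin{prop}\label{oneadm}
If $\Tor_n^R(M,N)=0$ for some $n\geq3$, then $M$ or $N$ is admissible.
\end{prop}
\begin{proof}
Suppose that neither module is admissible.

{\bf Case 1.} $\NN$ is nilpotent.

After localizing, $\NN$ is the maximal ideal and neither module is free. So $\NN\neq0$, and $J=(0:\NN)$ is a non-zero proper ideal. If $\NN=D$, then $R/J$ is a field. Otherwise the nilpotent maximal ideal of the chain ring $R/D$ is generated by some $x\notin D$. Dominance gives $\NN=xR+(0:x)$, and $(0:x)\subseteq D$ kills both summands. In either case $R/J$ is an Artinian principal ideal ring, so all its modules are direct sums of cyclic modules \cite{K}.

Minimal free resolutions exist because $\NN$ is nilpotent. The minimal syzygy of a non-free module is non-zero and killed by $J$, so it is again not free. Therefore $\Tor_n^R(M,N)=\Tor_1^R(\Omega^{n-2}M,\Omega N)$ has a summand $\Tor_1^R(R/I,R/I')=I/II'$ with $J\subseteq I\subseteq I'\subseteq\NN$. This is non-zero, a contradiction.

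{\bf Case 2.} $\NN$ is not nilpotent.

Put $p=n+6$. Choose $t$, of degree $e$, for which Lemma \ref{ulm} gives $(i,y)$ for $M$ and $(j,y')$ for $N$. We claim that, for every $X$, the element $t^3$ kills the kernel of the map
\[
\Tor_n^R(R/t^iR,X)\to\Tor_n^R(M,X)
\]
induced by $1\mapsto y$. By passing to a direct limit we may assume that $M$ is finitely presented. The ring $R/(0:t)$ is a chain ring by Lemma \ref{basic}(ii). So $M/(t^{i-1}M+(0:t)M)$ is a direct sum of cyclic modules. The image of $t^{i-2}y$ in it is non-zero, because $t^{i-1}y\notin t^iM$. Hence there are an ideal $I\supseteq t^{i-1}R+(0:t)$ and a map $M\to R/I$ sending $y$ to $u+I$, where $t^{i-2}u\notin I$.

Comparing ideals above $(0:t)$, we find that $I\subseteq t^{i-2}R+(0:t)$ and $t\in uR+(0:t)$. So multiplication by $t^2$ defines a map $R/I\to R/t^iR$, and $t^3\in t^2uR$. Thus some map $M\to R/t^iR$ sends $y$ to $t^3$, which proves the claim.

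Applying the claim to both modules, we see that $t^6$ kills $\Tor_n^R(R/t^iR,R/t^jR)$. By Lemma \ref{basic}(ii), multiplication by $t$ on $R/t^{e-i}R$ factors through $R/(0:t^i)\cong t^iR$. So if $t^c$ kills $\Tor_{r+1}^R(R/t^iR,X)$ and $r\geq1$, then $t^{c+1}$ kills $\Tor_r^R(R/t^{e-i}R,X)$. The same holds with $i$ and $e-i$ exchanged. After $n-1$ steps, $t^{p-1}$ kills
\[
\Tor_1^R(R/t^lR,R/t^jR)=t^hR/t^{l+j}R,
\]
where $l\in\{i,e-i\}$ and $h=\max(l,j)$. Then $t^{h+p-1}\in t^{h+p}R$, so $t^{h+p-1}=0$. This contradicts $h\leq e-p$.
\end{proof}

The next lemma is needed only in Section 6.

\begin{lemma}\label{bothadm}
Let $M$ be admissible. For every $N$ there is an admissible $N'$ with $\Tor_i^R(M,N')\cong\Tor_i^R(M,N)$ for all $i\geq2$.
\end{lemma}
\begin{proof}
If $\NN$ is nilpotent, map a free $R_\NN$-module $F$ onto $N_\NN$ and let $N'=N\times_{N_\NN}F$. Then $N'_\NN\cong F$. The kernel of the surjection $N'\to N$ is an $R_\NN$-module, so it has no higher Tor with $M$.

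Now suppose that $\NN$ is not nilpotent, and embed $N$ in an injective module $I$. Then $I$ is admissible. Otherwise, take $t,i,y$ as in Lemma \ref{ulm}. By Lemma \ref{basic}(ii), $(0:t^{e-i})$ kills $ty$. So $ty\in t^{e-i}I$ by injectivity, and $t^{i-1}y\in t^{e-2}I\subseteq t^iI$, a contradiction.

The idempotent ideal $\NN^2$ is a directed union of principal ideals. Hence $L=\NN^2\otimes_R\NN^2$ is flat \cite[Proposition 2.1.7]{GR}. Also, $L\otimes_RZ=0$ if $\NN^2Z=0$, and $\NN^2$ kills the kernel and cokernel of $L\otimes_RZ\to Z$ for every $Z$ \cite[Section 2.1]{GR}. Let $N'$ be the pushout of
\[
N\leftarrow L\otimes_RN\to L\otimes_RI.
\]
The kernel and cokernel of $L\otimes_RI\to N'$ are killed by $\NN^2$, so $N'$ is admissible. Finally, $N$ embeds in $N'$ with quotient $L\otimes_R(I/N)$, which has no higher Tor with $M$.
\end{proof}

\section{Reduction to modules over a valuation domain}

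We define an ideal $\fa\subseteq D$ and a class $\CC$ of $V$-modules.

If $\NN$ is nilpotent, let $\fa=\NN\cap(0:\NN)$, and let $\CC$ be the class of torsion $V$-modules.

If $\NN$ is not nilpotent, let $\CC$ be the class of all $V$-modules. Fix $a_0\in\NN^2\setminus D$ and put
\[
B=\{b\in R\mid a_0\in b\NN^2\},\qquad \fa=\bigcup_{b\in B}(0:b).
\]
The set $B$ is disjoint from $D$ and closed under taking divisors. If $b$ is dominant among $b,b'\in B$, then $(0:b)\subseteq(0:b')\subseteq D$. So $\fa$ is the union of a chain of ideals contained in $D$. Lemma \ref{basic}(iii), with $c=3$, gives
\begin{equation}\label{eps}
b\varepsilon^2\in B\quad\text{for each $b\in B$ and all $\varepsilon\in\NN^2$ of sufficiently large degree.}
\end{equation}

In both cases we put $A=R/\fa$ and $\bM=M/\fa M$. From now on, \emph{unadorned tensor products are over $A$}, and we write
\[
X*Z=\Tor_1^A(X,Z).
\]
For an $R$-module $M$, fix an exact sequence $0\to K\to F\to M\to0$ with $F$ free. Put $K_0=K\cap\fa F$ and $K_1=K/K_0$, so that $0\to K_1\to\overline F\to\bM\to0$ is exact.

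\begin{lemma}\label{ideal}
The following hold.
\begin{itemize}
\item[(i)] Each $s\notin\NN$ is regular on $A$. Moreover, $\NN A=s\NN A$ and $\fa=s\fa+\fa[s]$.
\item[(ii)] If $\NN$ is not nilpotent, then $A$ is a chain ring and $\NN A=\NN^2A$.
\item[(iii)] If $M$ is admissible, then $K_1$ is flat over $A$, so $\fd_A\bM\leq1$. For every $A$-module $Z$, the modules $\Tor_1^R(M,Z)$ and $\bM*Z$ lie in $\CC$.
\item[(iv)] If $X\in\CC$, then $\fd_AX\leq1$ and $X\Lt V\simeq X$. Hence $X\Lt Z\simeq X\Lt_VZ$ for every $V$-module $Z$.
\end{itemize}
\end{lemma}
\begin{proof}
(i): Let $sx\in\fa$. If $\NN$ is nilpotent, then $x\in\NN$ and $x\NN=x(s\NN+(0:s))=0$. Otherwise $\NN^2=s\NN^2$ gives $sB\subseteq B$. In both cases $x\in\fa$. The other assertions now follow from Lemma \ref{basic}(i).

(ii): Let $x\in\NN$, and take $\varepsilon\in\NN^2\cap B$ dominant among $\varepsilon,x$. Then $x\in\varepsilon R+(0:\varepsilon)\subseteq\NN^2+\fa$. Also, $A$ is a quotient of the chain ring $R/(0:\varepsilon)$.

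(iii): Suppose that $\NN$ is nilpotent. Then $K_1$ embeds in the projective $A_\NN$-module $(K_1)_\NN$, and $\NN A$ is an $A_\NN$-module by (i). So $\NN A\otimes K_1\to K_1$ is injective, with image $\NN(K_1)_\NN$. Thus $V*K_1=0$, and $K_1/\NN K_1$ is torsion-free, hence flat, over $V$. The local criterion for a nilpotent ideal \cite[Theorem 22.3]{Ma} shows that $K_1$ is flat. Each element of the $A$-module $\Tor_1^R(M,Z)$ is killed by some $s\notin\NN$, hence by $\NN A=s\NN A$. So this module lies in $\CC$.

Suppose that $\NN$ is not nilpotent. Let $z\in K$ and $r\in R\setminus\fa$ satisfy $rz\in\fa F$. Then $rbz=0$ for some $b\in B$. Choose $\varepsilon$ as in \eqref{eps}. It kills $\Tor_1^R(K,R/rbR)$, so
\[
\varepsilon z=\sum u_ik_i,\qquad k_i\in K,\quad rbu_i=0.
\]
No $u_i$ is dominant among $u_i,\varepsilon$, since that would give $rb\varepsilon^2=0$ and $r\in\fa$. So $u_i=\varepsilon v_i+d_i$ with $\varepsilon d_i=0$. Then $\varepsilon^2(z-\sum v_ik_i)=0$ and $b\varepsilon^2rv_i=0$. Hence $z-\sum v_ik_i\in K_0$ and $rv_i\in\fa$. This proves that $K_1$ is flat over the chain ring $A$. By (ii), $\Tor_1^R(M,Z)\in\CC$.

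In both cases $\bM*Z$ is a quotient of $\Tor_1^R(M,Z)$, so it lies in $\CC$.

(iv): By (i), the assertions hold for $V/sV=A/sA$ with $s\notin\NN$. If $\NN$ is not nilpotent, they also hold for $V$: it is admissible, and $V*V=\NN A/\NN^2A=0$. Every module in $\CC$ is a direct limit of direct sums of these modules.
\end{proof}

\begin{lemma}\label{kunneth}
Let $Z$ be a complex of $A$-modules.
\begin{itemize}
\item[(i)] If $\fd_AX\leq1$, there are exact sequences
\[
0\to X\otimes H_n(Z)\to H_n(X\Lt Z)\to X*H_{n-1}(Z)\to0.
\]
\item[(ii)] If $C$ is a complex of $A$-modules with homology in $\CC$, then $H_n(C\Lt Z)$ has a finite filtration by pure submodules with factors $H_{n-i}(H_i(C)\Lt Z)$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (i) is the universal coefficient sequence. For (ii), Lemma \ref{ideal}(iv) gives $C\simeq C\Lt V$. So we may take $C$ to be a complex of free $V$-modules, and then $C\Lt Z\simeq C\Lt_V(V\Lt Z)$. The complex $C$ is a directed union of bounded complexes of finitely generated free $V$-modules. Since $V$ is semihereditary, each of these is a direct sum of shifted resolutions of its homology modules. Hence the truncation maps $\tau_{\geq i}C\to C$ are direct limits of split monomorphisms. They induce the required filtration.
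\end{proof}

Computing $H_2$ of a triple derived product in two ways, we obtain the following rules for $A$-modules:
\begin{equation}\label{rules}
\begin{aligned}
X*(X'*Z)&\cong X'*(X*Z)&&\text{if }\fd_AX\leq1,\ \fd_AX'\leq1;\\
(X*Z)*Z'&\cong(X*Z')*Z&&\text{if }X\in\CC;\\
(X*Z)*Z'&\cong X*(Z*Z')&&\text{if }X\in\CC,\ \min(\fd_AZ,\fd_AZ')\leq1.
\end{aligned}
\end{equation}
We use these freely, together with the left exactness of $X*-$ when $\fd_AX\leq1$. Lemma \ref{kunneth}(i) also shows that, for $G\in\CC$ and $A$-modules $Z,Z'$,
\begin{equation}\label{orth}
G\Lt Z=0\quad\Longrightarrow\quad G\Lt(Z\otimes Z')=G\Lt(Z*Z')=0.
\end{equation}

Call a residue field $\kappa=\kappa(\fp)$ of $R$ \emph{exceptional} if $\kappa\in\CC$ and $\fa\otimes\kappa\neq0$.

\begin{lemma}\label{pure}
An exceptional field $\kappa=\kappa(\fp)$ is a pure quotient of both $\fa_\fp$ and $\fp R_\fp$.
\end{lemma}
\begin{proof}
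Since $\fd_A\kappa\leq1$, the ideal $\fp A_\fp$ is flat. So the sequence of $A$-modules
\[
0\to\fa/\fp\fa\to\fp/\fp\fa\to\fp A\to0
\]
is pure after localizing at $\fp$. Hence there are $\lambda:\fp R_\fp\to\kappa$ and $x\in\fa$ with $\lambda(x)\neq0$.

Let $I\subseteq\fp$ be a finitely generated ideal. We claim that $x\in d+\fp\fa$ for some $d$ with $Id=0$. If $\fp\neq\NN$, enlarge $I$ so that it has a dominant generator $s\notin\NN$. Then $(0:s)I=0$, and Lemma \ref{ideal}(i) gives $d$. If $\fp=\NN$, then $\NN$ is not nilpotent, because $\kappa\in\CC$. Let $bx=0$ with $b\in B$. Choose $\varepsilon$ as in \eqref{eps}, dominant among itself, $x$ and the generators of $I$. Then $x=\varepsilon y+d$ with $Id=0$ and $\varepsilon d=0$. As $b\varepsilon^2y=0$, we have $y\in\fa$. This proves the claim.

Now consider a map from a finitely presented $R_\fp$-module to $\kappa$. Choose $I$ so that $IR_\fp$ contains the entries of a minimal presentation of the module. Since $\lambda(d)=\lambda(x)\neq0$, the map lifts to $\fa_\fp\subseteq\fp R_\fp$ by sending the generators to suitable multiples of $d$.
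\end{proof}

Let $M$ be admissible, and let $Y$ be the complex given by multiplication
\[
\mu:\fa\otimes K_1\longrightarrow K_0,
\]
placed in degrees $2$ and $1$. Its homology modules are
\[
Y_1=\Coker\mu=\Tor_1^R(M,A)\subseteq\fa\otimes\bM,\qquad Y_2=\Ker\mu=\bM*\fa .
\]
Both lie in $\CC$. Let $N$ be any $R$-module, let $P$ be a free resolution of $N$, and put $Q=P/\fa P$. For an $A$-module $X$ write
\[
U_j(X)=\Tor_j^R(X,N)=H_j(X\otimes Q).
\]
The sequence $0\to\fa\otimes Q\to P\to Q\to0$ gives
\begin{equation}\label{shift}
H_j(Q)\cong H_{j-1}(\fa\otimes Q)\quad(j\geq2),\qquad H_1(Q)\subseteq H_0(\fa\otimes Q).
\end{equation}

\begin{prop}\label{reduce}
Let $M$ be admissible, and let $\mu_i:H_i(\fa\otimes K_1\otimes Q)\to H_i(K_0\otimes Q)$ be induced by $\mu$.
\begin{itemize}
\item[(i)] For $n\geq3$, $\Tor_n^R(M,N)=0$ if and only if $U_{n-1}(Y_1)=U_{n-2}(Y_2)=0$.
\item[(ii)] If $\Tor_2^R(M,N)=0$, then $\mu_1$ is surjective.
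\end{itemize}
\end{prop}
\begin{proof}
Consider the exact sequence $0\to K_0\otimes Q\to K\otimes_RP\to K_1\otimes Q\to0$. As $K_1$ is flat, its connecting maps have the form
\[
\delta_i:K_1\otimes H_i(Q)\to H_{i-1}(K_0\otimes Q).
\]
If $k\in K$, $q\in P_i$ and $\partial q=\sum a_lq_l$ with $a_l\in\fa$, then $\delta_i$ sends the class of $k\otimes q$ to that of $\sum a_lk\otimes q_l$. So \eqref{shift} identifies $\delta_i$ with $\mu_{i-1}$ for $i\geq2$.

For $n\geq2$, the module $\Tor_n^R(M,N)=H_{n-1}(K\otimes_RP)$ vanishes exactly when $\delta_n$ is surjective and $\delta_{n-1}$ is injective. This proves (ii). For $n\geq3$ the condition says that $\mu_{n-1}$ is surjective and $\mu_{n-2}$ is injective, that is, $H_n(Y\otimes Q)=0$. Now (i) follows from Lemma \ref{kunneth}(ii).
\end{proof}

\section{Vanishing in degrees at least three}

We keep the notation of Section 4. Let $X\in\CC$ and let $G$ be an $A$-module. Applying Lemma \ref{kunneth}(ii) to $X\otimes Q$ and to $X\Lt G$, we obtain
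\begin{equation}\label{switch}
\begin{aligned}
H_j(X\Lt G\otimes Q)=0&\iff G\otimes U_j(X)=G*U_{j-1}(X)=0\\
&\iff U_j(G\otimes X)=U_{j-1}(G*X)=0.
\end{aligned}
\end{equation}
Together with \eqref{switch} for $G=\fa$, part (i) of the next lemma is the recurrence on which the proof rests.

\begin{lemma}\label{rec}
Let $X\in\CC$ and let $\kappa$ be exceptional.
\begin{itemize}
\item[(i)] If $j\geq2$ and $H_{j-1}(X\Lt\fa\otimes Q)=0$, then $U_j(X)=0$. The converse holds for $j\geq3$.
\item[(ii)] If $j\geq0$ and $U_j(X)=U_{j+1}(X)=0$, then $U_i(X)=0$ for all $i\geq j$.
\item[(iii)] If $j\geq3$ and $U_j(X)=0$, then $U_{j-1}(\kappa\otimes X)=U_{j-2}(\kappa*X)=0$.
\item[(iv)] If $U_j(\kappa)=0$ for some $j\geq2$, then $U_i(\kappa)=0$ for all $i\geq1$.
\end{itemize}
\end{lemma}
\begin{proof}
(i): Compare the sequences of Lemma \ref{kunneth}(i) for $H_j(X\otimes Q)$ and $H_{j-1}(X\Lt\fa\otimes Q)$. By \eqref{shift}, their left terms are isomorphic. The right term of the first embeds in that of the second, and the two are isomorphic when $j\geq3$.

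(ii): This follows by induction from (i) and \eqref{switch}.

(iii): By (i) and \eqref{switch}, $U_{j-1}(\fa\otimes X)=U_{j-2}(\fa*X)=0$. Localize and apply Lemma \ref{pure}.

(iv): Let $\kappa=\kappa(\fp)$. By Lemma \ref{pure}, $U_{i+1}(\kappa)=\Tor_i^R(\fp R_\fp,N)$ maps onto $U_i(\kappa)$ for $i\geq1$. So $U_1(\kappa)=U_2(\kappa)=0$, and (ii) applies.
\end{proof}

For every residue field $\kappa\in\CC$ we have
\begin{equation}\label{kY}
\kappa*Y_2\cong\bM*(\kappa*\fa),
\end{equation}
and $\kappa*\fa$ is a vector space over $\kappa$.

\begin{prop}\label{down}
If $n\geq3$ and $\Tor_{n+2}^R(M,N)=0$, then $\Tor_n^R(M,N)=0$.
\end{prop}
\begin{proof}
By Proposition \ref{oneadm} we may assume that $M$ is admissible. Let $X=Y_1$ and $j\geq2$, or let $X=Y_2$ and $j\geq1$. By Proposition \ref{reduce}, it suffices to show that $U_{j+2}(X)=0$ forces $Z=U_j(X)$ to vanish. Lemma \ref{rec}(i) and \eqref{switch} give $\fa*Z=0$.

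Claim: If $G\in\CC$ and $G\Lt\fa=0$, then $G\Lt Z=0$.

By \eqref{orth}, $G\Lt Y_2=0$, which settles the case $X=Y_2$ by \eqref{switch}. Likewise $G*Y_1\subseteq G*(\fa\otimes\bM)=0$. So $(G\otimes Y_1)\Lt\fa=0$, and $U_i(G\otimes Y_1)=0$ for $i\geq2$ by Lemma \ref{rec}(i). Now \eqref{switch}, in degrees $j$ and $j+1$, proves the claim for $X=Y_1$.

Suppose that $Z\neq0$, and apply Lemma \ref{dichotomy}.

{\bf Case 1.} $Z$ contains $G\cong I/aI$ with $G*G\neq0$.

Lift $a$ to $s\in R\setminus\NN$. Since $I$ is flat over $V$, we have $\fa*G\cong I\otimes_V\fa[s]$ and $\fa\otimes G\cong I\otimes_V(\fa/s\fa)$. The first module lies in $\fa*Z=0$, and it maps onto the second by Lemma \ref{ideal}(i). The claim gives $G*G\subseteq G*Z=0$, a contradiction.

{\bf Case 2.} $\kappa=\kappa(\fp)$ is a direct summand of $Z_\fp$.

Then $\kappa\in\CC$, $\kappa*\fa=0$ and $\kappa\otimes Z\neq0$. By the claim, $\kappa$ is exceptional. Lemma \ref{rec}(iii) gives $U_{j+1}(\kappa\otimes X)=U_j(\kappa*X)=0$. Hence
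\[
U_j(\kappa\otimes X)=U_{j-1}(\kappa*X)=0.
\]
This follows from Lemma \ref{rec}(iv), except for the second module when $j=1$. In that case $X=Y_2$, and $\kappa*X=0$ by \eqref{kY}. Now \eqref{switch} gives $\kappa\otimes Z=0$, a contradiction.
\end{proof}

\begin{prop}\label{up}
If $n\geq5$ and $\Tor_n^R(M,N)=0$, then $\Tor_{n+2}^R(M,N)=0$.
\end{prop}
\begin{proof}
Again we may assume that $M$ is admissible. Let $X=Y_1$ and $j\geq4$, or let $X=Y_2$ and $j\geq3$. We assume that $U_j(X)=0$ and prove that $U_{j+2}(X)=0$.

Put $Z=U_{j-1}(X)$ and $C=X\Lt\fa\otimes Q$. Then $H_{j-1}(C)=0$, $\fa\otimes Z=0$ and $H_j(C)\cong\fa*Z$. By Lemma \ref{rec}(i) and \eqref{switch}, it is enough to show that $U_{j+1}(\fa\otimes X)=U_j(\fa*X)=0$. Apply Lemma \ref{rec}(i) to $\fa\otimes X$ and $\fa*X$, and Lemma \ref{kunneth}(ii) to $X\Lt\fa$. This reduces us to the vanishing of
\[
H_j(C\Lt\fa)\cong\fa\otimes(\fa*Z).
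\]

We claim that $\kappa*Z=0$ for every exceptional $\kappa$. By \eqref{switch}, it suffices to show that either $\kappa\Lt X=0$, or $U_i(\kappa)=0$ for all $i\geq1$. Lemma \ref{rec}(iii) and (iv) give this unless $j=3$ and $\kappa\otimes X=0$. In that case $X=Y_2$. By Lemma \ref{pure}, the vector space $\bM*\kappa$ is a quotient of a localization of $Y_2$, so it is zero. Then $\kappa*X=0$ by \eqref{kY}, which proves the claim.

Let $E=\fa/\NN\fa$. By Lemma \ref{ideal}(i), $aE=a^2E$ for all $a\in V$. A residue field of $V$ that is not in $\CC$ is the field of fractions, which is flat. So the claim allows us to apply Lemma \ref{germ}, and $E\otimes_V\Tor_1^V(E,Z)=0$. Change of rings gives an exact sequence
\[
Z\otimes_V(V*\fa)\to\fa*Z\to\Tor_1^V(E,Z)\to0.
\]
Tensoring it with $E$, we obtain $\fa\otimes(\fa*Z)=0$.
\end{proof}

\begin{prop}\label{two}
If $n\geq3$ and $\Tor_n^R(M,N)=\Tor_{n+1}^R(M,N)=0$, then $\Tor_i^R(M,N)=0$ for all $i\geq3$.
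\end{prop}
\begin{proof}
Propositions \ref{oneadm} and \ref{reduce} and Lemma \ref{rec}(ii) give the vanishing for $i\geq n$. Proposition \ref{down} gives the rest.
\end{proof}

\section{Vanishing in degrees two and three}

The equivalence in Proposition \ref{reduce}(i) is not available for $n=2$, so this case needs a separate argument. Note that if $\kappa(\fp)\in\CC$, then $\fp A$ is the union of a chain of principal ideals $cA$. When $\fp\neq\NN$ we may take $c\notin\NN$. For such $c$ we have $A/cA\in\CC$ and $Z[c]=(A/cA)*Z$ for every $A$-module $Z$.

\begin{lemma}\label{torsion}
Let $\kappa=\kappa(\fp)\in\CC$. Let $Z$ be an $A_\fp$-module such that $\kappa*Z=0$ and $Z[c]\subseteq\fp Z$ for some $c\in\fp$.
\begin{itemize}
\item[(i)] $\kappa\Lt Z[c]=0$.
\item[(ii)] If $\fp=\NN$ and $Z=\bN_\fp$ with $N$ admissible, then $Z$ is flat.
\end{itemize}
\end{lemma}
\begin{proof}
(i): The ideal $\fm=\fp A_\fp$ is flat, and $\fm\otimes Z\to Z$ is injective with image $\fp Z$. So $\fm\otimes Z[c]=(\fm\otimes Z)[c]\to Z[c]$ is an isomorphism.

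(ii): Here $\NN$ is not nilpotent, $A_\fp$ is a chain ring, and $\fm=\fm^2$. As $\fm$ kills $Z*-$, the module $\fp Z\cong\fm\otimes Z$ is flat. If $r\in A_\fp$ divides $c$, then $Z[r]=(\fp Z)[r]\subseteq(0:r)Z$, so $Z*(A_\fp/rA_\fp)=0$. Since $c$ is nilpotent, every non-zero $r\in A_\fp$ has the form $c^kr_0$ with $r_0\mid c$. In a chain ring, $(u)/(uv)$ is isomorphic to the quotient by $(v)$ whenever $uv\neq0$. So $A_\fp/rA_\fp$ has a finite filtration with factors $A_\fp/cA_\fp$ and $A_\fp/r_0A_\fp$. Hence $Z$ is flat.
\end{proof}

\begin{prop}\label{low}
If $\Tor_2^R(M,N)=\Tor_3^R(M,N)=0$, then $\Tor_4^R(M,N)=0$.
\end{prop}
\begin{proof}
By Proposition \ref{oneadm} and Lemma \ref{bothadm}, we may assume that both modules are admissible. The situation is then symmetric. Let $Y_1'=H_1(Q)$ and $Y_2'=\bN*\fa$ be the two modules attached to $N$. By \eqref{shift} and $\fd_A\bN\leq1$, the K\"unneth spectral sequence of $\fa\otimes Q$ gives an exact sequence
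\begin{equation}\label{H2}
0\to\fa\otimes Y_1'\to H_2(Q)\to Y_2'\to0.
\end{equation}
Proposition \ref{reduce}(i) gives $U_2(Y_1)=U_1(Y_2)=0$. So, by Lemma \ref{kunneth}(i),
\begin{equation}\label{known}
Y_2\otimes Y_1'=0,\qquad \bM*Y_2'\cong\bN*Y_2=0.
\end{equation}

By Proposition \ref{reduce}(ii), $\mu_1$ is surjective. Hence $U_1(K_0)\to U_1(Y_1)$ is zero. Its image contains $Y_1\otimes Y_1'$, so $U_1(Y_1)\cong Y_1*\bN$. Moreover, $U_1(-)$ maps naturally onto $-*\bN$, so $\mu*\bN$ is surjective. For any $A$-module $W$ such that $\mu*W$ is surjective, we have
\begin{equation}\label{embed}
H_2(Y\Lt W)\cong\Ker(\mu\otimes W)\subseteq\Ker(K_1\otimes\fa\otimes W\to\overline F\otimes\fa\otimes W)=\bM*(\fa\otimes W).
\end{equation}
In particular, $S=H_2(Y\Lt\bN)$ embeds in $\bM*(\fa\otimes\bN)$. By \eqref{known} and \eqref{rules}, it follows that $S*Y_2'=0$. Lemma \ref{kunneth}(ii) gives a pure exact sequence
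\begin{equation}\label{S}
0\to Y_2\otimes\bN\to S\to Y_1*\bN\to0.
\end{equation}

{\bf Step 1.} $Y_1*Y_2'=0$.

Put $X=Y_1*\fa$ and $Z=Y_1*Y_2'\cong X*\bN$. By \eqref{S}, $Z*\bN\cong(Y_1*\bN)*Y_2'=0$. Hence $Z*Z=0$. Suppose that $Z\neq0$. By Lemma \ref{dichotomy}, some $\kappa=\kappa(\fp)$ is a direct summand of $Z_\fp$. For the rest of this step we localize all modules at $\fp$, without changing notation.

We have $\kappa*\bN=0$ and $\kappa\otimes Z\neq0$. So $H_1(\kappa\Lt X\Lt\bN)\neq0$. The factors of this module are $(\kappa\otimes X)*\bN=0$ and $(\kappa*X)\otimes\bN$. Therefore $\kappa*X\cong(\kappa*Y_1)*\fa$ is non-zero. This means that
\[
\kappa*Y_1\neq0\qquad\text{and}\qquad\kappa*\fa\neq0.
\]
In particular, $\kappa$ is not flat over $V$, so $\fp\neq\NN$.

Let $c\in\fp\setminus\NN$. The field $\kappa$ is a direct summand of $Z[c]\cong X*(\bN[c])$. By \eqref{orth} and Lemma \ref{torsion}(i), $\bN[c]\not\subseteq\fp\bN$. Thus the projection $A_\fp/cA_\fp\to\kappa$ factors through $\bN$. Since $\kappa=\varinjlim_cA_\fp/cA_\fp$, two properties pass from $\bN$ to $\kappa$: the map $\mu*\kappa$ is surjective, and $Y_2*\kappa=0$. By \eqref{kY}, $\bM*\kappa=0$. Now \eqref{embed} gives $H_2(Y\Lt\kappa)=0$. Hence $Y_1*\kappa=0$, a contradiction.

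{\bf Step 2.} $Y_2\otimes Y_2'=0$.

Put $Z=Y_2\otimes Y_2'$. By \eqref{known}, $Y_2*Y_2'=0$, and
\[
Z\subseteq H_1(Y_2\Lt\bN\Lt\fa)=(Y_2\otimes\bN)*\fa\subseteq S*\fa\subseteq(\bM*(\fa\otimes\bN))*\fa.
\]
So $Z*\bN\subseteq S*Y_2'=0$. By symmetry $Z*\bM=0$, and the displayed inclusions then give $Z*Z=0$. Suppose that $Z\neq0$. As before, we localize at a prime $\fp$ such that $\kappa=\kappa(\fp)$ is a direct summand of $Z$. Then $\kappa*\bM=\kappa*\bN=0$, while $\kappa\otimes Y_2$ and $\kappa\otimes Y_2'$ are non-zero.

Claim: After exchanging $M$ and $N$ if necessary, $\bN[c]\not\subseteq\fp\bN$ for all $c\in\fp$.

Since $Y_2'\neq0$, the module $\bN$ is not flat. So for $\fp=\NN$ the claim follows from Lemma \ref{torsion}(ii). Let $\fp\neq\NN$. If the claim fails, a single $c\in\fp\setminus\NN$ satisfies $\bM[c]\subseteq\fp\bM$ and $\bN[c]\subseteq\fp\bN$. By Lemma \ref{torsion}(i) and \eqref{orth}, the functor $\kappa\Lt-$ kills $Y_2[c]\cong\bM[c]*\fa$, and likewise $Y_2'[c]$. Now $Z[c]=H_1(A/cA\Lt Y_2\Lt Y_2')$ has a filtration with the two factors
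\[
Y_2[c]\otimes Y_2'\qquad\text{and}\qquad(Y_2/cY_2)*Y_2'\cong(Y_2/cY_2)*(Y_2'[c]).
\]
The last isomorphism follows from \eqref{rules}, because its left side is killed by $c$. By \eqref{orth}, $\kappa\Lt Z[c]=0$. But $\kappa$ is a direct summand of $Z[c]$. This proves the claim.

Choose $y\in Y_2\setminus\fp Y_2$. Since $\bM*(\fa/\fp\fa)=0$, the element $y$ comes from $\bM*(c\fa)$ for some $c\in\fp$. Choose $x\in\bN[c]\setminus\fp\bN$. Then $y\otimes x\neq0$ in $Y_2\otimes\bN$. Its image in $\bM*(\fa\otimes\bN)$ is the image of $y$ under the map induced by
\[
\fa\to\fa\otimes\bN,\qquad a\mapsto a\otimes x.
\]
This map kills $c\fa$, so the image is zero. That contradicts \eqref{embed} and \eqref{S}.

{\bf Step 3.} Conclusion.

We have $U_2(Y_1)=0$, and $\fa*U_1(Y_1)\cong Y_1*Y_2'=0$ by Step 1. So $U_3(Y_1)=0$ by Lemma \ref{rec}(i). Step 1 with $M$ and $N$ exchanged gives $Y_2*H_1(Q)=0$. Step 2, \eqref{H2} and \eqref{known} give $Y_2\otimes H_2(Q)=0$. Hence $U_2(Y_2)=0$, and Proposition \ref{reduce}(i) completes the proof.
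\end{proof}

\section{Examples and proofs of the theorems}

\begin{Example}\label{examples}
Let $V$ be a valuation domain with fraction field $K$ and residue field $k$. Let $E$ be a $V$-module with $aE=a^2E$ for all $a\in V$. The trivial extension $R=V\ltimes E$ is Gaussian by \cite[Proposition 2.1]{C2}. Take submodules $E',E''\subseteq E$ with $E'\cap E''=0$, and put $M=R/E'$ and $N=R/E''$. Then $\Tor_1^R(M,N)=0$, and $\Tor_n^R(M,N)\cong\Tor_{n-2}^R(E',E'')$ for $n\geq2$.

We recall the standard computation of these modules. The natural map from $E''$ to $W=V\Lt_RE''$ is a split monomorphism in the derived category of $V$. Its cone is $E\Lt_VW$, shifted up by one degree. Iterating, we obtain for $n\geq2$
\[
\Tor_n^R(M,N)\cong\bigoplus_{r\geq0}H_{n-2-r}\bigl(E'\Lt_VE''\Lt_V\underbrace{E\Lt_V\cdots\Lt_VE}_{r}\bigr).
\]

First let $V$ be a discrete valuation ring, and put $T=K/V$. On torsion modules, $K\Lt_V-$ is zero and $T\Lt_V-$ is the shift up by one degree. Also, $k\Lt_Vk$ has homology $k$ in degrees $0$ and $1$. Taking $E'$ in the first summand of $E$ and $E''$ in the second, we get the following table.
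\[
\begin{array}{l|c|c|l}
E&E'&E''&\Sigma_R(M,N)\\\hline
K\oplus T&V&T&\{1,3,5,7,\dots\}\\
T\oplus T&T&T&\{1,2,4,6,8,\dots\}\\
K\oplus T\oplus k&V&T&\{1,3\}\\
T\oplus T\oplus k&T&T&\{1,2,4\}\\
T\oplus k&T&k&\{1,2\}
\end{array}
\]

Next let $V$ have maximal ideal $\fm=\fm^2\neq0$. Take $E=K/\fm\oplus K/\fm$, and let $E'$ and $E''$ be the two copies of $k=V/\fm$. Since $k\Lt_Vk\simeq k$ and $k\Lt_VE=0$, the set $\Sigma_R(M,N)$ consists of all positive integers except $2$.
\end{Example}

\begin{proof}[Proof of the Main Theorem]
The set $\Sigma_R(M,N)$ is the intersection of the corresponding sets over the localizations of $R$ at maximal ideals. Conditions (i)--(iii) are preserved by intersections. So their necessity follows from Propositions \ref{down}, \ref{up}, \ref{two} and \ref{low}.

Conversely, finite products of Gaussian rings are Gaussian, so the sets that occur are closed under finite intersections. The set of all positive integers occurs for $M=0$. Together with the table, this realizes the largest permitted set for each of the six possibilities in degrees $\geq3$. The last part of Example \ref{examples} allows us to remove $2$ from any set that occurs. The example $R=\mathbb Z$, $M=N=\mathbb Z/2\mathbb Z$ allows us to remove $1$.
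\end{proof}

\begin{proof}[Proof of Theorem \ref{self}]
(i): We may assume that $R$ is local. By the Main Theorem, $\Tor_i^R(M,M)=0$ for all $i\geq3$, so $M$ is admissible. Take $N=M$ in Section 4. Then $H_1(Q)=Y_1$, and
\[
U_j(Y_1)=0\quad(j\geq2),\qquad U_j(Y_2)=0\quad(j\geq1).
\]
We use Lemma \ref{kunneth}(i), and the fact that a module $G\in\CC$ with $G\Lt G=0$ is zero (Lemma \ref{dichotomy}).

First, $Y_2*\bM=0$ gives $Y_2*Y_2=0$. The sequence \eqref{H2} holds for every admissible $N$, so $Y_2\otimes H_2(Q)=0$ gives $Y_2\otimes Y_2=0$. Hence $Y_2=0$ and $H_2(Q)\cong\fa\otimes Y_1$.

Put $G=\fa\otimes Y_1$ and $G'=\fa*Y_1$. By Lemma \ref{rec}(i) and \eqref{switch}, $U_2(G)=U_3(G)=0$ and $U_1(G')=U_2(G')=0$. Hence $G\Lt G=0$ and $G'\Lt Y_1=0$. By \eqref{orth}, $G'\Lt G'=0$. So $G=G'=0$, that is, $Y_1\Lt\fa=0$. Lemma \ref{rec}(i) and Proposition \ref{reduce}(i) now give $\Tor_3^R(M,N)=0$ for every $N$.

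(ii): By localizing and clearing denominators, we may assume that $R$ is local. We look for $0\neq d\in D$ such that $J=(0:d)$ is not idempotent. Take $0\neq d_0\in D$ and put $I=(0:d_0)$. If $I\neq I^2$, take $d=d_0$.

Otherwise $d_0\in I^4$, so $d_0=x^4r$ with $x\in I$ and $r\in R$, by dominance. Put $d=x^3r$. Then $d^2=0$, $x\notin J$ and $x^2\in J$. Since $D\subseteq J$, the element $x$ is dominant among itself and any finitely many elements of $J$. So $J^4\subseteq x^4R$. If $J=J^2$, then $x^2\in x^4R$. This gives $x^2=0$ and $d_0=0$, a contradiction.

Now $\Tor_1^R(R/dR,R/dR)=dR$ and $\Tor_3^R(R/dR,R/dR)\cong J/J^2$ are non-zero. Condition (i) of the Main Theorem gives the remaining odd degrees.
\end{proof}

\end{document}
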